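\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Nc}{\mathcal N^c(f_\ell)}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Fluctuations of critical points beyond the leading order]{Fluctuations of the number of critical points of random spherical harmonics beyond the leading order}
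\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand to all orders the variance of the total number of critical points of a Gaussian spherical harmonic of large degree $\ell$. The leading term is due to Cammarota and Wigman. We also show that, up to an error which is a negative power of $\ell$, this number is distributed as an explicit weighted sum of independent chi-square variables. It follows that the rate in its central limit theorem is exactly $(\log \ell)^{-3/2}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Critical points of random spherical harmonics}
Let $\lambda=\ell(\ell+1)$, and let $\{Y_{\ell m}\}_{|m|\le \ell}$ be a real orthonormal basis of the solutions of $\Delta f+\lambda f=0$ on the unit sphere $\mathcal S^2$. The random spherical harmonic of degree $\ell$ is
\[
f_\ell=\sqrt{\frac{4\pi}{2\ell+1}}\sum_{m=-\ell}^{\ell}a_{\ell m}Y_{\ell m},
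\]
with independent standard Gaussian $a_{\ell m}$. Its covariance is $P_\ell(\cos d(x,y))$, where $P_\ell$ is the Legendre polynomial. We study
\[
\Nc=\#\{x\in\mathcal S^2:\nabla f_\ell(x)=0\}.
\]

The mean of $\Nc$ is $2\lambda/\sqrt3+O(1)$, see \cite{Ni,CMW}. Cammarota, Marinucci and Wigman \cite{CMW} bounded the variance by $O(\ell^{5/2})$, and Cammarota and Wigman \cite[Theorem 1.1]{CW} proved that
\begin{equation}\label{CW}
\Var(\Nc)=\frac{1}{27\pi^2}\,\ell^2\log\ell+O(\ell^2).
\end{equation}
Cammarota and Marinucci \cite{CM} then showed that $\Nc$ is asymptotically fully correlated with the integral of the fourth Hermite polynomial of $f_\ell$, and deduced a central limit theorem from \cite{MW}. Variances, cumulants and limit theorems for critical points of stationary Euclidean fields are treated in \cite{AGLS,Ga}.

To our knowledge the error term in \eqref{CW} has not been improved. It is smaller than the main term only by a logarithm. This also limits the information on the law: no rate is stated in \cite{CM}, and discarding a term of variance $O(\ell^2)$ already costs $O((\log\ell)^{-1/2})$ in Wasserstein distance. In this paper we determine what happens at this order and below it.

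\subsection{Statement of the main results}
The first result is a complete asymptotic expansion of the variance. Only integer powers of the eigenvalue occur in it.

\begin{theorem}\label{th1}
There are real numbers $a_j,b_j$, $j\ge0$, with $a_0=1/(54\pi^2)$, such that for every $J\ge1$, as $\ell\to\infty$,
\[
\Var(\Nc)=\sum_{j=0}^{J-1}\lambda^{1-j}(a_j\log\lambda+b_j)+O_J(\lambda^{1-J}\log\lambda).
\]
In particular,
\[
\Var(\Nc)=\frac{1}{54\pi^2}\,\lambda\log\lambda+b_0\lambda+O(\log\ell).
\]
The constant $b_0$ is given by \eqref{b0} in terms of the random plane wave.
\end{theorem}

The second result describes the law with a power-saving error. Put $\gamma_j=4^{-j}\binom{2j}{j}$ for $j\ge0$ and $\gamma_j=0$ for $j<0$. Define
\begin{equation}\label{mu}
\mu_m=\frac{\gamma_{m-2}\gamma_{m+2}-2\gamma_{m-1}\gamma_{m+1}}{6\sqrt3},
\qquad
\Xc_n=\sum_{m=1}^{n}\mu_m\big(\chi^2_{4m+1}-(4m+1)\big),
\end{equation}
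where the $\chi^2_{4m+1}$ are independent chi-square variables with $4m+1$ degrees of freedom.

\begin{theorem}\label{th2}
There is a constant $c_*>0$ such that, with $n=\lfloor c_*\sqrt\ell\rfloor$,
\[
\sup_{x\in\R}\Big|\PP\Big(\frac{\Nc-\E[\Nc]}{\sqrt\lambda}\le x\Big)-\PP(\Xc_n\le x)\Big|=O(\ell^{-1/1000}).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $v=\Var(\Nc)/\lambda$ and $\mathfrak s=8\sum_{m\ge1}(4m+1)\mu_m^3$. Then $-\infty<\mathfrak s<0$ and, for $Z$ standard Gaussian, uniformly in $x\in\R$,
\[
\PP\Big(\frac{\Nc-\E[\Nc]}{\sqrt{\Var(\Nc)}}\le x\Big)
=\PP(Z\le x)+\frac{\mathfrak s\,(1-x^2)e^{-x^2/2}}{6\sqrt{2\pi}\,v^{3/2}}+O\Big(\frac1{\log^2\ell}\Big).
\]
Hence the Kolmogorov distance between the standardised number of critical points and $Z$ is asymptotic to
\[
\frac{|\mathfrak s|}{6\sqrt{2\pi}}\Big(\frac{27\pi^2}{\log\ell}\Big)^{3/2}.
\]
\end{corollary}

\begin{remark}
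As noted in \cite{CW}, Morse theory shows that the numbers of extrema and of saddles are $\Nc/2+1$ and $\Nc/2-1$. All three statements therefore carry over to them. We take the value of $a_0$ from \eqref{CW}, and we do not evaluate $b_0$ in closed form. The exponent $1/1000$ has not been optimised.
\end{remark}

\subsection{Great circles and the chi-square law}
The shape of \eqref{mu} has the following informal explanation. A spherical harmonic is a superposition of beams carried by great circles. The energies of these beams fluctuate like a white noise on the space of great circles, and the component of degree $2m$ of this noise has $4m+1$ coordinates. The total number of critical points does not respond to the noise at first order, and $\mu_m$ is its second-order response. A white noise on the space of lines was obtained from quadratic functionals of Euclidean random waves by Gass, Peccati and Stecconi \cite{GPS}. On the torus, a quadratic form in two Gaussian variables governs the nodal length \cite{MPRW}.

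The proofs use several known ideas. As in \cite{CMW,CW}, we expand a two-point function in powers of the covariances. Near the diagonal we use polynomial interpolation, as in \cite{GS}. The vanishing of the second chaos for scale-invariant functionals is studied in \cite{GMPPS}. We also use the quadratic invariant of Ermakov and Lewis \cite{Le}, Berezin's quantisation of the sphere \cite{Be}, and the method of second-order Poincar\'e inequalities \cite{Ch,NPR}.

\section{On the Kac--Rice formula for pairs of an extremum and a saddle}\label{sec-KR}

Throughout, $\ell$ is large, $A\ll B$ means $A=O(B)$, and
\[
L=\sqrt\lambda,\qquad \kappa=1/\lambda,\qquad D=2\ell+1,\qquad N=\Nc .
\]
We write $N[q]$ for the projection of $N$ on the $q$th Wiener chaos, and $\|\cdot\|_p$ for the norm of $L^p(\PP)$.

\subsection{The covariance along a geodesic}
We regard $f=f_\ell$ as a function on the sphere of radius $L$, so that $\Delta f+f=0$. Set
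\[
s(r)=\frac{\sin(\sqrt\kappa\, r)}{\sqrt\kappa},\quad \sigma=\frac1s,\quad c=\frac{s'}{s},\qquad
u(r)=P_\ell(\cos(r/L)),\quad w=\sqrt s\,u,\quad p=w'.
\]
Legendre's equation reads $u''+cu'+u=0$, and we have
\begin{equation}\label{ode}
\sigma^2=c^2+\kappa,\qquad \sigma'=-c\sigma,\qquad c'=-\sigma^2,\qquad w'=p,\qquad p'=-\Big(1+\frac{\sigma^2+\kappa}{4}\Big)w .
\end{equation}
We shall treat the curvature $\kappa$ as a complex parameter. For $R\ge1$ let
\[
\Omega_R=\{(r,\kappa)\in[R,\infty)\times\C:\ |\kappa|r^2\le3\}.
\]
Since $\pi^2/4<3$, this set contains $(r,1/\lambda)$ for $R\le r\le\pi L/2$. The next lemma is proved in Appendix \ref{app-Leg}.

\begin{lemma}\label{L-Leg}
The function $u$ extends holomorphically to a neighbourhood of $\{|\kappa r^2|\le3\}\subset\C^2$ as a solution of Legendre's equation, even in $r$, with $u(r,0)=J_0(r)$. On $\Omega_1$ the functions $w,p$ are holomorphic in $\kappa$ and bounded, $s\ll r$, and $\sigma,c\ll1/r$.
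\end{lemma}

In an orthonormal frame, we record the covariant $2$-jet of $f$ as
\[
X=(X_0,\dots,X_4)=(f,\ f_1,\ f_2,\ f_{11}-f_{22},\ 2f_{12}).
\]
The determinant of the Hessian is $Q(X)=(X_0^2-X_3^2-X_4^2)/4$. Along a unit-speed geodesic, let $g(t)$ be the value of $f$ and $h(t)$ its normal derivative. These are independent stationary processes with covariances $u$ and $-\sigma u'$. In the parallel frame, $X=(g,g',h,g+2g'',2h')$. The covariance matrix of $X$ is $S^2$, where $S$ is the positive diagonal matrix with
\[
S^2=\operatorname{diag}\big(1,\tfrac12,\tfrac12,\tfrac12-\kappa,\tfrac12-\kappa\big).
\]
The matrix $C(r)=\E[X(0)X(r)^t]$ consists of a block $C_g$ with indices $0,1,3$ and a block $C_h$ with indices $2,4$. By \eqref{ode}, the entries of $\sigma^{-1/2}C_g$ and $\sigma^{-3/2}C_h$ are linear forms in $(w,p)$ with coefficients in $\R[c,\kappa]$. In particular $C\ll r^{-1/2}$ on $\Omega_1$.

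\subsection{The two-point function}
For a positive definite $10\times10$ matrix $\Sigma$, let $\phi_\Sigma$ be the centred Gaussian density with covariance $\Sigma$. Put
\[
\mathcal K(\Sigma)=\int_{\{X_1=X_2=X_1'=X_2'=0\}}Q^+(X)\,Q^-(X')\,\phi_\Sigma(X,X'),\qquad Q^\pm=\max(\pm Q,0).
\]
A change of variables shows that $\mathcal K(t\Sigma)=\mathcal K(\Sigma)$ for $t>0$. For $0\le z\le1$ let
\[
\Sigma_z(r)=\begin{pmatrix}S^2&zC(r)\\ zC(r)^t&S^2\end{pmatrix},\qquad K_z(r)=\mathcal K(\Sigma_z(r)).
\]
Since $f(-x)=(-1)^\ell f(x)$, we have $K_z(\pi L-r)=K_z(r)$.

The function $\mathcal K$ extends holomorphically to a neighbourhood of each positive definite matrix. Hence, for small $\kappa$ and $zC$,
\begin{equation}\label{series}
K_z=K_0+\sum_{q\ge1}z^qK^{[q]},
\end{equation}
where $K^{[q]}$ is a form of degree $q$ in the entries of $C$, with coefficients holomorphic in $\kappa$. Changing the sign of $(X_0',X_1',X_3')$ or of $(X_2',X_4')$ shows that $K^{[q]}$ is even in $C_g$ and in $C_h$ separately. So $K^{[q]}=0$ for odd $q$, and
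\begin{equation}\label{shape}
sK^{[2k]}=\sigma^{k-1}\mathcal P_k(c,w,p).
\end{equation}
Here $\mathcal P_k$ is a polynomial, homogeneous of degree $2k$ in $(w,p)$, whose coefficients are holomorphic near $\kappa=0$.

We now fix a large absolute constant $R$. Then $\Sigma_1(r)$ is positive definite for $R\le r\le\pi L/2$. By Cauchy's estimates, \eqref{series} holds on $\Omega_R$ for all $0\le z\le 1$, with
\begin{equation}\label{Kq}
K^{[q]}\ll\Big(\frac{R}{4r}\Big)^{q/2}\qquad\text{on }\Omega_R,\text{ uniformly in }q.
\end{equation}
The short range is covered by the following lemma, proved in Section \ref{aux}.

\begin{lemma}\label{L-short}
There is $\kappa_1>0$ with the following properties for $0<r\le R$. For real $|\kappa|\le\kappa_1$, the matrix $\Sigma_1(r)$ is positive definite and $\Sigma_1(r)^{-1}\ll r^{-10}$. The function $K_1(r)$ extends holomorphically to the disc $|\kappa|\le\kappa_1$, with a bound independent of $r$.
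\end{lemma}

\begin{proposition}\label{P-KR}
For large $\ell$ and $0\le z\le1$,
\begin{equation}\label{KR}
\sum_{q\ge1}z^q\|N[q]\|_2^2=32\pi^2\lambda\int_0^{\pi L}\big(K_z-K_0-z^2K^{[2]}\big)\,s\,dr .
\end{equation}
Moreover $N[q]=0$ for $q=2$ and for odd $q$.
\end{proposition}

\begin{proof}
We use the Kac--Rice formula in the following form \cite[Theorems 6.2, 6.4 and Proposition 6.5]{AW}. Let $F$ be a smooth Gaussian field from an open subset of $\R^d$ to $\R^d$, not necessarily centred, such that each $F(t)$ has a density $\phi_t$. Then almost surely all its zeros are non-degenerate. The expected number of zeros at which $F'(t)$ lies in a given open set $O$ is
\[
\int\phi_t(0)\,\E\big[|\det F'(t)|\,\mathbf 1_{F'(t)\in O}\,\big|\,F(t)=0\big]\,dt .
\]

Let $f^z=zf+\sqrt{1-z^2}\,\tilde f$, where $\tilde f$ is an independent copy of $f$. Write $N^e$ and $N^s$ for the numbers of extrema and saddles, so that $N=2N^e-2=2N^s+2$. We apply the formula, in charts, to $(x,y)\mapsto(\nabla f(x),\nabla f^z(y))$. For $z<1$ this field is non-degenerate everywhere. For $z=1$ it is non-degenerate when $y\ne\pm x$, by Lemma \ref{L-short} and the choice of $R$. The pairs $y=\pm x$ may be omitted, because they never consist of an extremum and a saddle. Thus
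\[
\E[N^e(f)N^s(f^z)]=4\pi\lambda\cdot2\pi\int_0^{\pi L}K_z\,s\,dr<\infty .
\]
By Mehler's formula, the left side of \eqref{KR} equals
\[
\Cov(N(f),N(f^z))=4\Cov(N^e(f),N^s(f^z))=32\pi^2\lambda\int_0^{\pi L}(K_z-K_0)\,s\,dr .
\]
For small $z$ the series \eqref{series} converges uniformly in $r$. Hence $\|N[q]\|_2^2=32\pi^2\lambda\int_0^{\pi L} K^{[q]}s\,dr$, and it remains to show that $N[2]=0$. By rotation invariance and Schur's lemma, $N[2]$ is a multiple of $\sum_ma_{\ell m}^2-D$. But $N$ depends only on the direction of the vector $(a_{\ell m})_m$, which is independent of its length.
\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{Asymptotics for the long-range integrals}
Fix $J\ge1$. Call a function of $\ell$ \emph{regular} if it equals
\[
A(\kappa)\log\lambda+B(\kappa)+O(\kappa^J\log\lambda),
\]
with $A$ and $B$ holomorphic near $0$. The following two lemmas are proved in Section \ref{aux}.

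\begin{lemma}\label{L-rem}
Let $n\ge1$. Suppose that $G$ is continuous on $\Omega_R$, holomorphic in $\kappa$, and $G\ll r^{-2n-2}$. Then there is a polynomial $B$ such that
\[
\int_R^\rho G(r,\kappa)\,dr=B(\kappa)+O(\rho^{-2n})\qquad\text{for }(\rho,\kappa)\in\Omega_R .
\]
\end{lemma}

\begin{lemma}\label{L-poly}
Let $k\ge2$, and let $P\in\R[c,w,p]$ be homogeneous of degree $2k$ in $(w,p)$. Then $\int_R^{\pi L-R}\sigma^{k-1}P\,dr$ is regular. Moreover, on $\Omega_R$ we have $\sigma^{k-1}P=\beta\sigma+G'+O(r^{-2})$ for a constant $\beta$ and a function $G\ll1/r$.
\end{lemma}

Put $\overline K=K_1-K_0-K^{[2]}$. By Proposition \ref{P-KR} and the symmetry about $\pi L/2$,
\[
\frac{\Var N}{32\pi^2\lambda}
=2\int_0^R\overline K\,s\,dr+\sum_{k=2}^{2J+2}\int_R^{\pi L-R}K^{[2k]}s\,dr+2\int_R^{\pi L/2}\sum_{k\ge2J+3}K^{[2k]}s\,dr .
\]
The first term is holomorphic near $\kappa=0$, by Lemma \ref{L-short}. The second is regular, by \eqref{shape} and Lemma \ref{L-poly}. In the third, the integrand is $O(r^{-2J-2})$ on $\Omega_R$ by \eqref{Kq}, so the integral is regular by Lemma \ref{L-rem}.

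Hence $\Var N/\lambda$ is regular. Expanding $A$ and $B$ in Taylor series gives the expansion in Theorem \ref{th1}. By uniqueness of such expansions, the coefficients are real and independent of $J$.

\subsection{Evaluation of the first two constants}
Comparison with \eqref{CW} gives $a_0=1/(54\pi^2)$. Since $\kappa\ll r^{-2}$ on $\Omega_R$, the last statement of Lemma \ref{L-poly}, with \eqref{shape} and \eqref{Kq}, gives $\overline K s=\beta\sigma+G'+O(r^{-2})$ there, with $\beta$ constant and $G\ll1/r$. For $R\le\rho\le\pi L/2$ we obtain
\[
\frac{\Var N}{64\pi^2\lambda}=\int_0^\rho\overline K\,s\,dr+\beta\log\cot\frac{\rho}{2L}+O(1/\rho).
\]
Let $\ell\to\infty$ and then $\rho\to\infty$. We find $64\pi^2\beta=2a_0$ and
\begin{equation}\label{b0}
b_0=\lim_{\rho\to\infty}\Big(64\pi^2\int_0^\rho\overline K(r)\big|_{\kappa=0}\,r\,dr-\frac{1}{27\pi^2}\log\frac\rho2\Big).
\end{equation}
At $\kappa=0$, $K_1$ is the extremum--saddle two-point function of the planar field with covariance $J_0(|x-y|)$. This completes the proof of Theorem \ref{th1}. \qed

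\section{Proof of Theorem \ref{th2}}

Let $\Hc$ be the $D$-dimensional space of real spherical harmonics of degree $\ell$, normed so that $f$ is a standard Gaussian vector. From now on $\nabla$ is the gradient on $\Hc$, and $\Lc$ is the operator that multiplies the $q$th chaos by $q$. For tensors, $\|\cdot\|$ is the Hilbert--Schmidt norm. We write $I_q(A)$ for the Wick polynomial of a $q$-tensor $A$, so that $\|I_q(A)\|_2^2=q!\|A\|^2$ if $A$ is symmetric. We fix
\[
M=\lfloor L^{1/10}\rfloor,\qquad \tau=L^{-1/30},\qquad z=1-\tau .
\]
The three lemmas of this section are proved in Section \ref{aux}.

\subsection{Smoothing the higher chaoses}
We shall replace the chaoses of order at least $6$ in $N/L$ by
\[
U=L^{-1}\sum_{q\ge6}z^qN[q].
\]

\begin{lemma}\label{L-smooth}
We have $\lambda^{-1}\sum_{q}(1-z^q)\|N[q]\|_2^2\ll\tau^{1/5}\log L=L^{-1/150}\log L$.
\end{lemma}

Let $x\in SO(3)$ run over the oriented orthonormal frames of the sphere, with Haar probability measure $dx$. The vector $Y(x)=S^{-1}X(x)$ is standard Gaussian. Hence $Y_i(x)=\langle f,e_i(x)\rangle$ for orthonormal vectors $e_0(x),\dots,e_4(x)$ in $\Hc$. Let $r$ be the distance between the base points of $x$ and $y$, and put $\rho(x,y)=1+\min(r,\pi L-r)$. The bound on $C$ gives
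\begin{equation}\label{decay}
\langle e_i(x),e_j(y)\rangle\ll\rho(x,y)^{-1/2}.
\end{equation}

Apply the Kac--Rice formula to $f^z$ conditionally on $f$. With $Y'$ standard Gaussian in $\R^5$, this gives
\[
\sum_{q\ge0}z^qN[q]=2+2\,\E[N^s(f^z)\mid f]=2+\lambda\int\Phi_z(Y(x))\,dx,
\]
where
\begin{equation}\label{Phi}
\Phi_z(y)=\frac{8}{1-z^2}\exp\Big(-\frac{z^2(y_1^2+y_2^2)}{2(1-z^2)}\Big)\,\E\, Q^-\big(S(zy+\sqrt{1-z^2}\,Y')\big).
\end{equation}
We have $\E\,\Phi_z(y+Y')=\Psi(zy)$, with
\begin{equation}\label{Psi}
\Psi(y)=8e^{-(y_1^2+y_2^2)/2}\,\E\, Q^-\big(S(y+Y')\big).
\end{equation}
So the Hermite component of degree $q$ of $\Phi_z$ is $z^q$ times the Wick ordering of $\Psi_q$, the term of degree $q$ in the Taylor series of $\Psi$. Write $\Psi_4(y)=\sum\mathsf t_{ijkl}y_iy_jy_ky_l$ with $\mathsf t$ symmetric. Let $\Theta$ be $\Phi_z$ minus its Hermite components of degree at most $4$. Since $\Phi_z$ is even, $\Theta$ has Hermite rank at least $6$. We obtain
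\begin{equation}\label{local}
U=L\int\Theta(Y(x))\,dx,\qquad \frac{N[4]}{L}=I_4(T),\qquad T=L\int\sum\mathsf t_{ijkl}\,(e_i\otimes e_j\otimes e_k\otimes e_l)(x)\,dx .
\end{equation}

\subsection{Spectral decomposition of the fourth chaos}
We view $T$ as a self-adjoint operator on the space of symmetric matrices on $\Hc$. By the Clebsch--Gordan rule this space is $\bigoplus_{m=0}^\ell\mathcal V_m$, where $\mathcal V_m$ is the irreducible representation of $SO(3)$ of dimension $d_m=4m+1$. As $T$ is invariant, it acts on $\mathcal V_m$ as a scalar $T_m$.

\begin{lemma}\label{L-eig}
For $0\le m\le M$ we have $6T_m=\mu_m+O((m+1)^2L^{-1/2})$.
\end{lemma}

Here $\mu_0=0$, and Stirling's formula gives
\begin{equation}\label{mu-asymp}
\mu_m=-\frac{1+O(1/m)}{6\sqrt3\,\pi m}.
\end{equation}
In particular $T_m\ll1/(m+1)$ for $m\le M$. For larger $m$ we need only the bound
\begin{equation}\label{HS}
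\sum_md_mT_m^2=\|T\|^2\le\frac{\Var N}{24\lambda}\ll\log L .
\end{equation}

Let $(E_a)$ be the union of orthonormal bases of $\mathcal V_0,\dots,\mathcal V_M$, with $E_a\in\mathcal V_{m(a)}$. The variables $\xi_a=I_2(E_a)/\sqrt2$ are orthonormal and have bounded fourth moments. By Schur's lemma,
\begin{equation}\label{Schur}
\sum_{m(a)=m}E_a^2=\frac{d_m}{D}\,\mathrm{Id},\qquad\text{and so}\qquad\|E_a\|_\op^2\ll M/L .
\end{equation}
With $\Sym$ denoting the symmetrisation of a $4$-tensor, define
\[
T^-=\sum_aT_{m(a)}E_a\otimes E_a,\qquad T'=T-3\Sym T^-,\qquad W=I_4(T')+U .
\]
On a symmetric matrix $B$, the tensor $3\Sym(E_a\otimes E_a)$ acts as $\langle E_a,B\rangle E_a+2E_aBE_a$. By \eqref{Schur},
\[
\sum_{m(a)=m}|\langle B,E_aBE_a\rangle|\le\sum_{m(a)=m}\|BE_a\|^2=\frac{d_m}D\|B\|^2 .
\]
Hence $T'$ differs from $T-T^-$ by an operator of norm $O(M/L)$. Together with \eqref{HS}, this gives
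\begin{equation}\label{Tprime}
\|T'\|^2\ll\log L,\qquad\|T'\|_\op^2\ll\frac{\log L}{M},\qquad\|T'E_a\|\ll\frac ML .
\end{equation}

The product formula $I_2(E_a)^2=I_4(E_a\otimes E_a)+4I_2(E_a^2)+2$ and \eqref{Schur} yield
\[
I_4(T)=\sum_a6T_{m(a)}(\xi_a^2-1)+I_4(T')-12\,\frac{|f|^2-D}{D}\sum_{m\le M}d_mT_m .
\]
The last term is $O(ML^{-1/2})$ in $L^2(\PP)$. By Lemma \ref{L-eig}, replacing $6T_m$ by $\mu_m$ costs $O(M^4L^{-1/2})$. Using Lemma \ref{L-smooth} for the higher chaoses, we arrive at
\begin{equation}\label{decomp}
\Big\|\frac{N-\E N}{L}-\sum_a\mu_{m(a)}(\xi_a^2-1)-W\Big\|_2\ll L^{-1/300}\log L .
\end{equation}

We also need the variance of $W$. By \eqref{Tprime},
\[
\|T'\|^2=\langle T',T\rangle-3\langle T',T^-\rangle=\|T\|^2-3\|T^-\|^2+O(M^2/L).
\]
By Lemma \ref{L-eig}, $72\|T^-\|^2=2\sum_{m\le M}d_m(6T_m)^2=\Var\Xc_M+O(M^3L^{-1/2})$. Since $\Var W=24\|T'\|^2+\|U\|_2^2$, Lemma \ref{L-smooth} gives
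\begin{equation}\label{varW}
\Var W=v-\Var\Xc_M+O(L^{-1/150}\log L),\qquad v=\Var N/\lambda .
\end{equation}

\subsection{Gaussian approximation and conclusion}
Put $\Gamma(F,G)=\langle\nabla F,\nabla\Lc^{-1}G\rangle$.

\begin{lemma}\label{L-Gamma}
We have $\Var\Gamma(W,W)\ll L^{-1/60}\log^2L$. The variances of $\Gamma(\xi_a,\xi_b)$, $\Gamma(\xi_a,W)$ and $\Gamma(W,\xi_a)$ are $O(L^{-1/2}\log L)$, uniformly in $a,b$.
\end{lemma}

Let $F=((\xi_a)_a,W)$, and let $F^*$ be an independent centred Gaussian vector with the same covariance matrix. The coordinates of $F^*$ are independent, since different chaoses are orthogonal. For smooth $H$ with derivatives of polynomial growth, Gaussian integration by parts gives the interpolation formula (cf.\ \cite[Section 6.1]{NP})
\[
\E H(F)-\E H(F^*)=\frac12\int_0^1\sum_{i,j}\E\Big[\partial_{ij}H\big(\sqrt\theta F+\sqrt{1-\theta}F^*\big)\big(\Gamma(F_i,F_j)-\E\Gamma(F_i,F_j)\big)\Big]d\theta .
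\]
Take $H(\xi,y)=\exp\big(it\sum_a\mu_{m(a)}(\xi_a^2-1)+ity\big)$. Then $|\partial_y^2H|=t^2$. Since $\sum_a|\mu_{m(a)}|\ll M$, the $L^2(\PP)$ norms of the other second derivatives in the formula sum to $O((|t|+t^2)M^2)$. By Cauchy--Schwarz and Lemma \ref{L-Gamma},
\begin{equation}\label{char}
\E H(F)=e^{-t^2\Var W/2}\,\E e^{it\Xc_M}+O\big((|t|+t^2)L^{-1/120}\log L\big).
\end{equation}

By \eqref{mu-asymp} and Theorem \ref{th1}, for some constant $c_1$,
\[
\Var\Xc_n=\frac{2\log n}{27\pi^2}+c_1+O(1/n),\qquad v=\frac{\log\ell}{27\pi^2}+b_0+O(1/\ell).
\]
Choose $c_*=\exp(27\pi^2(b_0-c_1)/2)$ and $n=\lfloor c_*\sqrt\ell\rfloor$. Then
\begin{equation}\label{match}
\Var\Xc_n=v+O(\ell^{-1/2}).
\end{equation}
The variable $\Xc_n-\Xc_M$ is independent of $\Xc_M$. It is a sum of independent centred terms whose third absolute moments add up to $O(1/M)$. Its characteristic function is therefore within $O(|t|^3/M)$ of that of a centred Gaussian with the same variance. Combining this with \eqref{decomp}--\eqref{match}, we get
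\[
\E e^{it(N-\E N)/L}-\E e^{it\Xc_n}\ll(|t|+t^2)L^{-1/300}\log L+|t|^3L^{-1/10}.
\]
The density of $\Xc_n$ is bounded uniformly in $n$, because of the independent summand $\mu_1\chi_5^2$. By Esseen's smoothing inequality, for any $t_0\ge1$ the supremum in Theorem \ref{th2} is
\[
\ll t_0^2L^{-1/300}\log L+t_0^3L^{-1/10}+t_0^{-1}.
\]
Taking $t_0=L^{1/1000}$ proves Theorem \ref{th2}. \qed

\section{Proofs of auxiliary lemmas}\label{aux}

\begin{proof}[Proof of Lemma \ref{L-short}]
Let $G$ be the polynomial of degree at most $5$ with the same $2$-jets as $g$ at $0$ and $r$. Let $H$ be the polynomial of degree at most $3$ with the same $1$-jets as $h$ at these points. For $r=0$ take the Taylor polynomials. Write
\[
G'(t)=\alpha_0+\alpha_1t+t(t-r)A(t),\qquad H(t)=\beta_0+\beta_1t+t(t-r)B(t).
\]
Let $\zeta'\in\R^6$ consist of $G(0)$ and the coefficients of $A$ and $B$, and put $\zeta=(\alpha_0,\alpha_1,\beta_0,\beta_1,\zeta')$.

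By Newton's formula, the entries of $\zeta$ are combinations of divided differences of $g$ and $h$ of order at most $5$, with coefficients polynomial in $r$. Thus for $r>0$ we have $\zeta=\Lambda_r(X(0),X(r))$, where $\Lambda_r$ is invertible, independent of $\kappa$, and $O(r^{-5})$. By the Hermite--Genocchi formula, divided differences are averages of derivatives over $[0,r]$. So by Lemma \ref{L-Leg} the covariance matrix $\widetilde\Sigma(r,\kappa)=\Lambda_r\Sigma_1\Lambda_r^t$ of $\zeta$ is holomorphic for small $\kappa$, and jointly continuous up to $r=0$.

We claim that $\widetilde\Sigma(r,0)$ is positive definite for $0\le r\le R$. At $\kappa=0$ the independent processes $g$ and $h$ have covariances $J_0(t)$ and $J_1(t)/t$, whose spectral densities are positive on $(-1,1)$. A non-zero linear form in $\zeta$ is a pair of distributions supported in $\{0,r\}$, applied to $g$ and $h$. They are not both zero, since $\zeta$ takes every value when $g,h$ range over polynomials. The Fourier transform of a non-zero compactly supported distribution is a non-zero entire function. The form therefore has positive variance, as claimed.

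By compactness, for some $\kappa_1>0$ the matrix $\widetilde\Sigma^{-1}$ is bounded and has uniformly positive definite real part on $[0,R]\times\{|\kappa|\le\kappa_1\}$. The first assertion follows from $\Sigma_1^{-1}=\Lambda_r^t\widetilde\Sigma^{-1}\Lambda_r$.

The two gradients are $(\alpha_0,\beta_0)$ and $(\alpha_0+r\alpha_1,\beta_0+r\beta_1)$, a change of variables with Jacobian $r^2$. When they vanish, $g''$ and $h'$ are divisible by $r$ at both endpoints. Since $Q=-g''(g+g'')-(h')^2$, the two Hessian determinants are then $rQ_0(\zeta')$ and $rQ_1(\zeta')$. Here $Q_0,Q_1$ are quadratic forms whose coefficients are polynomial in $r$ and independent of $\kappa$. Consequently
\[
K_1(r)=\int_{\R^6}Q_0^+(\zeta')\,Q_1^-(\zeta')\,\phi_{\widetilde\Sigma(r,\kappa)}(0,\zeta')\,d\zeta',
\]
which is holomorphic in $\kappa$ and uniformly bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-rem}]
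Write $G=\sum_jG_j(r)\kappa^j$. Cauchy's estimates and the Schwarz lemma on the disc $|\kappa|\le3/r^2$ give
\[
G_j\ll r^{2j-2n-2}\quad(j<n),\qquad G-\sum_{j<n}G_j\kappa^j\ll|\kappa|^nr^{-2}.
\]
Take $B(\kappa)=\sum_{j<n}\kappa^j\int_R^\infty G_j\,dr$. The error is $\ll|\kappa|^n+\sum_{j<n}|\kappa|^j\rho^{2j-2n-1}\ll\rho^{-2n}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-poly}]
Give weight $1$ to $c$ and $\sigma$, weight $2$ to $\kappa$, and weight $0$ to $w$ and $p$. By Lemma \ref{L-Leg}, a sum of monomials of weight at least $n$ is $O(r^{-n})$ on $\Omega_R$.

\smallskip
\emph{An almost conserved quantity.}
Put $V=1+(\sigma^2+\kappa)/4$. For any function $y(r)$, \eqref{ode} shows that
\[
I=yp^2-y'wp+(\tfrac12y''+Vy)w^2\qquad\text{satisfies}\qquad I'=\tfrac12(y'''+4Vy'+2V'y)\,w^2 .
\]
For $y=\sigma^{2j}$, again by \eqref{ode},
\[
y'''+4Vy'+2V'y=-c\Big[(2j+1)^3\sigma^{2j+2}+8j\big(1-(j^2-\tfrac14)\kappa\big)\sigma^{2j}\Big].
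\]
We choose
\[
y=\sum_{j=0}^{J+1}\sigma^{2j}\prod_{i=1}^{j}\frac{-(2i-1)^3}{8i}\prod_{i=j+1}^{J+1}\big(1-(i^2-\tfrac14)\kappa\big).
\]
The resulting sum telescopes, and $I'$ is a constant multiple of $c\,\sigma^{2J+4}w^2$. Lemma \ref{L-rem} with $n=J+1$ gives a function $A$, holomorphic for $|\kappa|\le3/R^2$, such that
\begin{equation}\label{invariant}
I=A(\kappa)+O(r^{-2J-2})\qquad\text{on }\Omega_R .
\end{equation}
Note that $I\in\R[c,\kappa,w,p]$, and that all monomials of $I-(w^2+p^2)$ have weight at least $2$.

\smallskip
\emph{Reduction modulo derivatives.}
Let $\mathcal M$ be the space of expressions $\sigma^{k-1}F$, where $F\in\R[c,\kappa,w,p]$ is homogeneous of degree $2k$ in $(w,p)$. By \eqref{ode}, $d/dr$ maps $\mathcal M$ to itself. It is the sum of $\partial_0=p\,\partial_w-w\,\partial_p$ and of terms that raise the weight.

The operator $\partial_0$ generates the rotations of the $(w,p)$-plane. So every form of degree $2k$ in $(w,p)$ is the sum of a multiple of $(w^2+p^2)^k$ and of $\partial_0$ applied to another such form. Up to terms of higher weight, every monomial of $\mathcal M$ is therefore a derivative plus a multiple of $I^k$. By induction on the weight,
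\begin{equation}\label{reduction}
\sigma^{k-1}P=G'+\sigma^{k-1}b(c,\kappa)I^k+G_1,
\end{equation}
where $b$ is a polynomial, $G,G_1\in\mathcal M$, and all monomials of $G_1$ have weight at least $2J+2$. With \eqref{invariant}, this proves the last statement of the lemma.

\smallskip
\emph{Integration.}
For $\kappa=1/\lambda$, the reflection $r\mapsto\pi L-r$ sends $(\sigma,c,w,p)$ to $(\sigma,-c,(-1)^\ell w,-(-1)^\ell p)$. As the degree $2k$ is even, it acts on $\mathcal M$ by $(c,p)\mapsto(-c,-p)$ for either parity of $\ell$. It also fixes $I$.

Integrate \eqref{reduction} over $[R,\pi L-R]$, folding the right half of the interval onto the left. The boundary term $G(\pi L-R)-G(R)$ is the value at $r=R$ of an element of $\mathcal M$, so it is holomorphic in $\kappa$. The term $G_1$, and the error made in replacing $I$ by $A(\kappa)$, give regular contributions by Lemma \ref{L-rem}. The part of $b$ that is odd in $c$ integrates to zero.

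Since $c^2=\sigma^2-\kappa$, we are left with a combination, with holomorphic coefficients, of the integrals $\mathcal J_n=\int_R^{\pi L-R}\sigma^n\,dr$ with $n\ge k-1\ge1$. These are all regular, because
\[
\mathcal J_1=\log\lambda+\log\big(\kappa\cot^2(R\sqrt\kappa/2)\big),\qquad\mathcal J_2=2c(R),\qquad
(n+1)\mathcal J_{n+2}=n\kappa\,\mathcal J_n+2(c\sigma^n)(R).
\]
The recursion follows from $(c\sigma^n)'=n\kappa\sigma^n-(n+1)\sigma^{n+2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-smooth}]
By Proposition \ref{P-KR}, the quantity to be bounded is
\[
64\pi^2\int_0^{\pi L/2}\big(K_1-K_z-(1-z^2)K^{[2]}\big)\,s\,dr .
\]
It is non-negative, so an upper bound suffices. For $r\ge R$ the bracket equals $\sum_{q\ge4}(1-z^q)K^{[q]}$, which is $O(\tau r^{-2})$ by \eqref{Kq}. This range contributes $O(\tau\log L)$.

For $r\le R$ the term with $K^{[2]}$ contributes $O(\tau)$. Since $\Sigma_z=z\Sigma_1+\tau\Sigma_0\ge z\Sigma_1$, we have pointwise
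\[
\phi_{\Sigma_z}\ge\det\big(\mathrm{Id}+\tau z^{-1}\Sigma_1^{-1}\Sigma_0\big)^{-1/2}\phi_{z\Sigma_1}.
\]
The integrand of $\mathcal K$ is non-negative, and $\mathcal K(z\Sigma_1)=K_1$. Lemma \ref{L-short} therefore gives $K_z\ge(1-O(\tau r^{-10}))K_1$. Also $K_z\ge0$ and $K_1\ll1$. Hence $K_1-K_z$ is at most a constant times $\min(1,\tau r^{-10})$. Finally, $\int_0^R\min(1,\tau r^{-10})\,r\,dr\ll\tau^{1/5}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-eig}]
\emph{The quartic form.}
The entries of $\mathsf t$ are integrals of $Q^-(Sy)$ against fixed polynomial multiples of the Gaussian density. They are thus within $O(\kappa)$ of their values at $\kappa=0$, which we now compute. Put
\[
A_0=y_0,\qquad A_{\pm1}=\frac{y_1\mp iy_2}{\sqrt2},\qquad A_{\pm2}=\frac{y_3\mp iy_4}{\sqrt2},\qquad n_j=|A_j|^2 .
\]
At $\kappa=0$, \eqref{Psi} reads $\Psi=2e^{-n_1}\E\big(\eta-(y_0+Y_0')^2\big)^+$, where $\eta$ is independent of $Y'_0$ and has density $e^{-t-n_2}\sum_j(n_2t)^j/j!^2$ on $t>0$. For $a\ge0$,
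\[
\E(\eta-a)^+=e^{-a}\big(1+n_2(a+1)+\tfrac14n_2^2a^2+\cdots\big).
\]
The law of $y_0+Y_0'$, weighted by $e^{-(y_0+Y_0')^2}$, is $3^{-1/2}e^{-n_0/3}$ times the Gaussian law with mean $y_0/3$ and variance $1/3$. Hence
\[
\Psi=\tfrac{2}{\sqrt3}\,e^{-n_1-n_0/3}\big(1+\tfrac43n_2+\tfrac19n_0n_2+\tfrac1{12}n_2^2\big)+O(|y|^6),
\]
and so
\begin{equation}\label{Psi4}
\Psi_4=\tfrac2{\sqrt3}\big(\tfrac1{18}n_0^2+\tfrac12n_1^2+\tfrac1{12}n_2^2+\tfrac13n_0n_1-\tfrac13n_0n_2-\tfrac43n_1n_2\big).
\end{equation}
For a real symmetric $5\times5$ matrix $B$ write $\mathsf t(B,B)=\sum\mathsf t_{ijkl}B_{ij}B_{kl}$. Then $3\mathsf t(B,B)$ is the result of applying Wick's rule to $\Psi_4$ with formal covariance $B$. If $B(j,k)$ denotes the corresponding pairing of $A_j$ with $\overline{A_k}$, the rule is
\begin{equation}\label{Wick}
n_jn_k\ \mapsto\ B(j,j)B(k,k)+|B(j,k)|^2+|B(j,-k)|^2 .
\end{equation}

\smallskip
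\emph{A test matrix.}
Let $d\omega$ be the uniform probability measure on the unit sphere. For an oriented orthonormal basis $(\omega_1,\omega_2,\omega)$ of $\R^3$, let $\mathbf b_\omega$ be a unit vector in $\Hc\otimes\C$ proportional to $\langle\,\cdot\,,\omega_1+i\omega_2\rangle^\ell$. Let $(\theta,\varphi)$ be the spherical coordinates of $\omega$ about some pole. Up to a common phase, the coordinates of $\mathbf b_\omega$ in the standard weight basis about that pole are \cite[Chapter 4]{Pe}
\begin{equation}\label{coherent}
\binom{2\ell}{\ell+j}^{1/2}\cos^{\ell+j}(\theta/2)\,\sin^{\ell-j}(\theta/2)\,e^{-ij\varphi},\qquad|j|\le\ell .
\end{equation}

Let $\psi$ be a real spherical harmonic of degree $2m$ with $\int\psi^2d\omega=1$. By the addition theorem, $\psi$ is $O((m+1)^{1/2})$ and its Lipschitz constant is $O((m+1)^{3/2})$. Put
\[
E=D\int\psi(\omega)\,\mathbf b_\omega\mathbf b_\omega^*\,d\omega .
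\]
This matrix is real symmetric, because $\psi$ is even and $\overline{\mathbf b_\omega}$ is proportional to $\mathbf b_{-\omega}$. The map $\psi\mapsto E$ commutes with rotations, so $E\in\mathcal V_m$. By \eqref{coherent} with $j=\ell$ and the Funk--Hecke formula,
\begin{equation}\label{normE}
\|E\|^2=D\int_{-1}^1P_{2m}(t)\,D\Big(\frac{1+t}2\Big)^{2\ell}\frac{dt}2=D\big(1+O(m^2/L)\big).
\end{equation}
Here we used $|1-P_{2m}(t)|\le m(2m+1)(1-t)$.

Fix a frame $x$, take its base point as the pole, and let $B_x=(\langle e_i(x),Ee_j(x)\rangle)_{i,j}$. Evaluated on $Y(x)$, each $A_j$ is a functional of norm one on $\Hc\otimes\C$, of weight $j$ under rotations about the pole. Up to a unimodular constant it is thus the $j$th weight coordinate. Moreover
\[
B_x(j,k)=D\int\psi(\omega)A_j(\mathbf b_\omega)\overline{A_k(\mathbf b_\omega)}\,d\omega .
\]
Under $d\omega$ the variable $\cos^2(\theta/2)$ is uniform on $[0,1]$. So for $|j|,|k|\le2$, \eqref{coherent} and the beta integral show that the measure $D|A_j(\mathbf b_\omega)A_k(\mathbf b_\omega)|\,d\omega$ has mass $1+O(1/L)$. They also show that the integral of $|\theta-\pi/2|$ against it is $O(L^{-1/2})$.

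Let $\hat\psi_x(j)$ be the Fourier coefficients of $\psi$ on the equator $\theta=\pi/2$. They vanish for odd $j$. Up to errors $O((m+1)^{3/2}L^{-1/2})$, we have shown that $B_x(j,j)=\hat\psi_x(0)$ and $|B_x(j,k)|=|\hat\psi_x(j-k)|$. Insert this in \eqref{Psi4} and \eqref{Wick}. Apart from the factor $2/\sqrt3$, the coefficients of $\hat\psi_x(0)^2$, $|\hat\psi_x(2)|^2$ and $|\hat\psi_x(4)|^2$ are respectively
\[
\tfrac16+1+\tfrac16+\tfrac13-\tfrac13-\tfrac43=0,\qquad\tfrac12-\tfrac23=-\tfrac16,\qquad\tfrac1{12}.
\]
Therefore
\[
3\mathsf t(B_x,B_x)=\frac{|\hat\psi_x(4)|^2-2|\hat\psi_x(2)|^2}{6\sqrt3}+O\big((m+1)^2L^{-1/2}\big).
\]

Finally, we have the classical identities
\[
\int\psi(x\omega)\psi(x\omega')\,dx=P_{2m}(\langle\omega,\omega'\rangle),\qquad P_{2m}(\cos\alpha)=\sum_j\gamma_{m-j}\gamma_{m+j}e^{2ij\alpha}.
\]
They give $\int|\hat\psi_x(2j)|^2dx=\gamma_{m-j}\gamma_{m+j}$. By \eqref{local},
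\[
3T_m\|E\|^2=L\int3\mathsf t(B_x,B_x)\,dx=L\big(\mu_m+O((m+1)^2L^{-1/2})\big).
\]
The lemma follows from \eqref{normE} and $D=2L+O(1/L)$.
\end{proof}

The proof of Lemma \ref{L-Gamma} rests on a bound for Hessians, for which we first make two observations.

The first concerns derivatives of $\Theta$. Each differentiation of \eqref{Phi} costs a factor $O(\tau^{-1/2})$; for the expectation in \eqref{Phi}, this follows by integrating by parts in $Y'$. The Hermite components of $\Phi_z$ of degree at most $4$ have bounded coefficients. Hence
\begin{equation}\label{Theta}
\partial^\alpha\Theta(y)\ll\tau^{-6}(1+|y|^4),\qquad1\le|\alpha|\le9 .
\end{equation}
The variable $\Lc^{-1}U$ is given by \eqref{local} with $\Theta$ replaced by $\int_0^1\E\,\Theta(\theta y+\sqrt{1-\theta^2}\,Y')\,d\theta/\theta$. This function also has Hermite rank at least $6$ and satisfies \eqref{Theta}. All the estimates for $U$ below therefore hold for $\Lc^{-1}U$ as well.

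The second is a decoupling inequality. Let $Y^1,\dots,Y^k$ be jointly Gaussian, each standard in $\R^5$. Let $V_1,\dots,V_k$ be smooth, with derivatives of polynomial growth. Suppose that $V_1$ has Hermite rank at least $\nu$, and that all covariances between $Y^1$ and the other vectors are at most $\varepsilon$ in modulus. Put $Y^{1,\theta}=\theta Y^1+\sqrt{1-\theta^2}\,Y'$, with $Y'$ independent of everything else. Then
\begin{equation}\label{decouple}
\E\prod_{i=1}^kV_i(Y^i)\ll_{k,\nu}\varepsilon^\nu\sup\Big|\E\,\partial^{\alpha_1}V_1(Y^{1,\theta})\prod_{i=2}^k\partial^{\alpha_i}V_i(Y^i)\Big|,
\end{equation}
where the supremum is over $0\le\theta\le1$ and $|\alpha_1|=\sum_{i\ge2}|\alpha_i|=\nu$. To see this, differentiate $\E\,V_1(Y^{1,\theta})\prod_{i\ge2}V_i(Y^i)$ in $\theta$. By Gaussian integration by parts, each differentiation produces one covariance, one derivative on $V_1$ and one on another factor. The derivatives of order less than $\nu$ vanish at $\theta=0$, by independence and the rank condition. Taylor's formula gives \eqref{decouple}.

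\begin{lemma}\label{L-Hess}
For $G\in\{W,\Lc^{-1}W\}$ we have $\E\|\nabla^2G\|_\op^4\ll L^{-1/10}\log^2L$.
\end{lemma}

\begin{proof}
\emph{The fourth chaos.}
By Wick's formula, $\E\Tr(\nabla^2I_4(T'))^4$ is a bounded linear combination of complete contractions of four copies of $T'$. Each is indexed by a loopless $4$-regular multigraph on four vertices that contains a $4$-cycle. In such a graph opposite edges have equal multiplicities. The three multiplicities add up to $4$ and at least two are positive, so one of them equals some $j\in\{2,3\}$.

Contract along that pair of opposite edges and apply Cauchy--Schwarz. This bounds the term by $\|T'\otimes_jT'\|^2$, where $\otimes_j$ denotes contraction of $j$ indices. For $j=2$ the bound is at most $\|T'\|_\op^2\|T'\|^2$. For $j=3$ it equals $\|T'\|^4/D$, because $T'\otimes_3T'$ is an invariant symmetric matrix on $\Hc$, hence scalar. By \eqref{Tprime},
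\[
\E\|\nabla^2I_4(T')\|_\op^4\ll M^{-1}\log^2L .
\]

\smallskip
\emph{The higher chaoses.}
The matrix $\nabla^2U$ is a sum of $25$ matrices
\[
B=L\int V(Y(x))\,e_i(x)e_j(x)^t\,dx,\qquad V=\partial_{ij}\Theta,
\]
where $V$ has Hermite rank at least $4$. By \eqref{decay}, with $x_5=x_1$,
\[
\E\|B\|_\op^4\le\E\Tr(BB^t)^2\ll L^4\int\Big|\E\prod_{k=1}^4V(Y(x_k))\Big|\prod_{k=1}^4\rho(x_k,x_{k+1})^{-1/2}\,dx_1\cdots dx_4 .
\]
Give the complete graph on $x_1,\dots,x_4$ the edge lengths $\rho$. Let $r_1\le r_2\le r_3$ be the lengths in a minimal spanning tree. The ordered lengths in any spanning tree dominate these. Removing the longest edge from the cycle thus shows that $\prod_k\rho(x_k,x_{k+1})\ge r_1r_2r_3^2$.

At most one edge is shorter than $r_2$, so at some vertex all edges have length at least $r_2$. Apply \eqref{decouple} at this vertex, with $\nu=4$ and $\varepsilon\ll r_2^{-1/2}$. One of the other three factors receives at most one derivative, and so still has rank at least $3$. No covariance has increased in modulus. Hence we may apply \eqref{decouple} again at that factor, with $\nu=3$ and $\varepsilon\ll r_1^{-1/2}$. At most nine derivatives now fall on any copy of $\Theta$, and \eqref{Theta} gives
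\[
\E\prod_{k=1}^4V(Y(x_k))\ll\tau^{-24}r_1^{-3/2}r_2^{-2}.
\]
For dyadic $1\le R_1\le R_2\le R_3\ll L$, the configurations with $R_k\le r_k<2R_k$ have measure $O(L^{-6}R_1^2R_2^2R_3^2)$. Therefore
\[
\E\|B\|_\op^4\ll\tau^{-24}L^{-2}\sum_{R_1\le R_2\le R_3}R_2^{-1/2}R_3\ll\tau^{-24}L^{-1}=L^{-1/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-Gamma}]
Let $G\in\{W,\Lc^{-1}W\}$. Since $qz^q\le1/\tau$, Theorem \ref{th1} and \eqref{Tprime} give
\begin{equation}\label{Sob}
\E|\nabla G|^2\ll\tau^{-1}\log L,\qquad\E|\nabla G|^2+\E\|\nabla^2G\|^2=\|\Lc G\|_2^2\ll\tau^{-2}\log L .
\end{equation}
The Gaussian Poincar\'e inequality, applied to $|\nabla G|^2$, yields
\[
\E|\nabla G|^4\le(\E|\nabla G|^2)^2+4\big(\E\|\nabla^2G\|_\op^4\big)^{1/2}\big(\E|\nabla G|^4\big)^{1/2}.
\]
By Lemma \ref{L-Hess} it follows that $(\E|\nabla G|^4)^{1/2}\ll\tau^{-1}\log L$. Using the Poincar\'e inequality and Lemma \ref{L-Hess} once more,
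\[
\Var\Gamma(W,W)\le\E\big|\nabla^2W\,\nabla\Lc^{-1}W+\nabla^2\Lc^{-1}W\,\nabla W\big|^2\ll L^{-1/20}\tau^{-1}\log^2L=L^{-1/60}\log^2L .
\]

Next, $\nabla\xi_a=\sqrt2E_af$. So $\Gamma(\xi_a,\xi_b)=\langle E_af,E_bf\rangle$ has variance at most $2\|E_aE_b\|^2$, which is $O(M/L)$ by \eqref{Schur}.

The two remaining quantities are constant multiples of
\[
\langle E_af,\nabla G\rangle=\delta(E_a\nabla G)+\Tr(E_a\nabla^2G),\qquad\text{where }\delta(\mathbf v)=\langle f,\mathbf v\rangle-\operatorname{div}\mathbf v .
\]
The standard inequality $\E\,\delta(\mathbf v)^2\le\E|\mathbf v|^2+\E\|\nabla\mathbf v\|^2$, with \eqref{Schur} and \eqref{Sob}, bounds the second moment of the first term by $O(\tau^{-2}ML^{-1}\log L)$. In the second term, $\Tr(E_a\nabla^2I_4(T'))=12I_2(T'E_a)$ has second moment $O(M^2/L^2)$ by \eqref{Tprime}. Finally,
\[
\Tr(E_a\nabla^2U)=L\sum_{i,j}\int\partial_{ij}\Theta(Y(x))\,\langle e_i(x),E_ae_j(x)\rangle\,dx .
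\]
By \eqref{decouple} with $k=2$ and $\nu=4$, its second moment is
\[
\ll L^2\|E_a\|_\op^2\,\tau^{-12}\iint\rho(x,y)^{-2}\,dx\,dy\ll\tau^{-12}ML^{-1}\log L\le L^{-1/2}\log L .\qedhere
\]
\end{proof}

\appendix

\section{Estimates for Legendre functions of complex curvature}\label{app-Leg}

\begin{proof}[Proof of Lemma \ref{L-Leg}]
Define
\[
u(r,\kappa)=\sum_{n\ge0}\frac{s(r/2)^{2n}}{n!^2}\prod_{j=0}^{n-1}\big(\kappa j(j+1)-1\big).
\]
Each term is entire in $(r,\kappa)$ and even in $r$. The ratio of consecutive terms tends, locally uniformly, to $\sin^2(\sqrt\kappa\,r/2)$. For $|\kappa r^2|\le3$ this has modulus at most $\sinh^2(\sqrt3/2)<1$, which proves holomorphy. For $\kappa\ne0$ the series is ${}_2F_1(-\nu,\nu+1;1;\sin^2(\sqrt\kappa\,r/2))$ with $\nu(\nu+1)=1/\kappa$. It therefore solves Legendre's equation, and equals $P_\ell(\cos(r/L))$ when $\kappa=1/\lambda$. For $\kappa=0$ it is the series of $J_0(r)$.

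The function $\sin t/t$ has no zero in $|t|\le\sqrt3$. Hence $s/r$ has a holomorphic square root, and the bounds on $s,\sigma,c$ follow. At $r=1$ the functions $w,p$ are bounded for $|\kappa|\le3$. If $(r,\kappa)\in\Omega_1$, then $(t,\kappa)\in\Omega_1$ for $1\le t\le r$, and \eqref{ode} gives
\[
\frac{d}{dt}\big(|w|^2+|p|^2\big)\le\frac{|\sigma^2+\kappa|}{4}\big(|w|^2+|p|^2\big)\ll t^{-2}\big(|w|^2+|p|^2\big).
\]
Gronwall's inequality shows that $w$ and $p$ are bounded on $\Omega_1$.
\end{proof}

\section{Proof of Corollary \ref{cor}}

We have $\mu_1=-1/(8\sqrt3)$, and for $m\ge2$
\[
\frac{\gamma_{m-2}\gamma_{m+2}}{\gamma_{m-1}\gamma_{m+1}}=\frac{2m-2}{2m-3}\cdot\frac{2m+3}{2m+4}<2 .
\]
So $\mu_m<0$ for all $m\ge1$, and $-\infty<\mathfrak s<0$ by \eqref{mu-asymp}.

Let $n=\lfloor c_*\sqrt\ell\rfloor$, $v_n=\Var\Xc_n$ and $\mathfrak s_n=8\sum_{m\le n}d_m\mu_m^3$. The characteristic function of $\Xc_n$ is
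\[
\varphi_n(t)=\prod_{m=1}^n\big(e^{-it\mu_m}(1-2it\mu_m)^{-1/2}\big)^{d_m}.
\]
For $|t|\le1$, expanding the logarithm and using $\sum_md_m|\mu_m|^3<\infty$, we get
\[
\varphi_n(t)=e^{-v_nt^2/2}\big(1-\tfrac i6\mathfrak s_nt^3+O(t^4)\big).
\]
The modulus of each factor decreases with $|t|$. Separating the factor $m=1$, we find for $|t|\ge1$ that
\[
\varphi_n(t)\ll|t|^{-5/2}|\varphi_n(1)|\ll|t|^{-5/2}e^{-v_n/2}.
\]
Consequently
\[
\int_\R\Big|\varphi_n(t)-e^{-v_nt^2/2}\big(1-\tfrac i6\mathfrak s_nt^3\big)\Big|\frac{dt}{|t|}\ll v_n^{-2}.
\]
By Fourier inversion, uniformly in $x$,
\[
\PP(\Xc_n\le x\sqrt{v_n})=\PP(Z\le x)+\frac{\mathfrak s_n(1-x^2)e^{-x^2/2}}{6\sqrt{2\pi}\,v_n^{3/2}}+O(v_n^{-2}).
\]
By \eqref{match} and \eqref{mu-asymp}, both $v_n-v$ and $\mathfrak s_n-\mathfrak s$ are $O(\ell^{-1/2})$. The expansion in Corollary \ref{cor} now follows from Theorem \ref{th2}. The last assertion holds because $v\sim\log\ell/(27\pi^2)$ and $\sup_x|1-x^2|e^{-x^2/2}=1$. \qed

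\begin{thebibliography}{99}

\bibitem{AGLS} M. Ancona, L. Gass, T. Letendre and M. Stecconi, \emph{Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems}. Preprint, 2025.

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{Be} F. A. Berezin, \emph{General concept of quantization}. Comm. Math. Phys. 40 (1975).

\bibitem{CM} V. Cammarota and D. Marinucci, \emph{On the correlation of critical points and angular trispectrum for random spherical harmonics}. J. Theoret. Probab. 35 (2022); arXiv:1907.05810.

\bibitem{CMW} V. Cammarota, D. Marinucci and I. Wigman, \emph{On the distribution of the critical values of random spherical harmonics}. J. Geom. Anal. 26 (2016); arXiv:1409.1364.

\bibitem{CW} V. Cammarota and I. Wigman, \emph{Fluctuations of the total number of critical points of random spherical harmonics}. Stochastic Process. Appl. 127 (2017).

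\bibitem{Ch} S. Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}. Probab. Theory Related Fields 143 (2009).

\bibitem{Ga} L. Gass, \emph{Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points}. arXiv:2501.07356.

\bibitem{GMPPS} L. Gass, D. Marinucci, G. Peccati, F. Pistolato and M. Stecconi, \emph{Universal cancellations in uniform random waves}. arXiv:2512.17076.

\bibitem{GPS} L. Gass, G. Peccati and M. Stecconi, \emph{Scars in random waves and the FGF$(1/2)$ universality class}. arXiv:2606.07842.

\bibitem{GS} L. Gass and M. Stecconi, \emph{The number of critical points of a Gaussian field: finiteness of moments}. arXiv:2305.17586.

\bibitem{Le} H. R. Lewis, \emph{Class of exact invariants for classical and quantum time-dependent harmonic oscillators}. J. Math. Phys. 9 (1968).

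\bibitem{MPRW} D. Marinucci, G. Peccati, M. Rossi and I. Wigman, \emph{Non-universality of nodal length distribution for arithmetic random waves}. Geom. Funct. Anal. 26 (2016).

\bibitem{MW} D. Marinucci and I. Wigman, \emph{On nonlinear functionals of random spherical eigenfunctions}. Comm. Math. Phys. 327 (2014).

\bibitem{Ni} L. I. Nicolaescu, \emph{Critical sets of random smooth functions on products of spheres}. arXiv:1008.5085.

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert, \emph{Second order Poincar\'e inequalities and CLTs on Wiener space}. J. Funct. Anal. 257 (2009).

\bibitem{Pe} A. Perelomov, \emph{Generalized Coherent States and Their Applications}. Springer, 1986.

\end{thebibliography}
\end{document}
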